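\documentclass[a4paper,oneside,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newenvironment{pf}[1][Proof]{\noindent\emph{#1.}}{\hfill$\Box$\par\medskip}
\title{An elementary approach to the Lelong-Skoda transform and to
self-intersection inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a compact K\"ahler manifold, Vigny's Lelong-Skoda transform turns a positive
closed current of higher bidegree into one of bidegree $(1,1)$. We give short
proofs of his theorem that it preserves Lelong numbers and of his
self-intersection inequalities. Both follow from one asymptotic formula for a
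Monge-Amp\`ere energy. We use no regularization theorem for currents and no
product of singular currents.
\end{abstract}

\section{Introduction}
A reduced plane curve of degree $d$ cannot be too singular: the multiplicities
$d_n$ of its singular points satisfy $\sum_n d_n(d_n-1)\leq d^2$.
Self-intersection inequalities say the same thing about positive closed currents,
with Lelong numbers in the role of multiplicities and the mass in the role of the
degree.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k$, and
$T$ a positive closed current of bidimension $(p,p)$ and mass
$\|T\|:=\int_X T\wedge\omega^p$. By \cite{Siu}, the upper level sets
$E_c:=\{x:\nu(T,x)\geq c\}$ of the Lelong number are analytic for $c>0$. For
$0\leq q\leq p$ put $b_q:=\inf\{c>0:\dim E_c\leq q\}$, so that
$0=b_p\leq\dots\leq b_0$. Let $(Z_{q,n})_n$ be the irreducible analytic sets of
dimension $q$ for which $\nu_{q,n}:=\min_{Z_{q,n}}\nu(T,\cdot)$ exceeds $b_q$.
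These are the $q$-dimensional components of the sets $E_c$ with $c>b_q$.

\begin{theorem}[Vigny \cite{Vig}]\label{ineq}
There is a constant $C$, depending only on $(X,\omega)$, such that for all such
$T$ and all $0\leq q\leq p$:
$$\sum_n(\nu_{q,n}-b_p)\cdots(\nu_{q,n}-b_q)\,\|[Z_{q,n}]\|\leq C\|T\|^{p+1-q}.$$
\end{theorem}

The case $p=k-1$ is due to Demailly \cite{Dem92} and the projective case to M\'eo
\cite{Meo}. M\'eo passes from $T$ to a $(1,1)$-current with the same Lelong
numbers, as Lelong \cite{Lel} and Skoda \cite{Sko} had done in $\mathbb{C}^k$. The
central result of \cite{Vig}, stated below as Theorem \ref{main}, is that a
continuous linear operator $\cL_p$ achieves this on every compact K\"ahler
manifold. Its proof there uses a $\bar\partial$-equation with $L^\infty$ estimates,
the Dinh-Sibony regularization of $T$ \cite{DS}, and a study of limit currents on a
double blow-up of $X\times X$. Theorem \ref{ineq} is then deduced from Demailly's
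regularization theorem \cite{Dem92}, the intersection theory of currents with
unbounded potentials, and a comparison theorem for Lelong numbers. Later papers
such as \cite{DV,DNN} quote Vigny's results on $\cL_p$, and we know of no other
proof of them.

We prove both theorems without these tools. The kernel of $\cL_p$ has a potential
$\varphi(x,y)=\log{\rm dist}(x,y)+O(1)$. Truncating $\varphi$ at the level $t$
gives a smooth approximation $u_t$ of a potential of $\cL_p(T)$. Up to a bounded
term, $u_t(x)$ is the energy $\int f(dd^cf)^p\wedge T$ of the truncation $f$ of
$\varphi(x,\cdot)$. A bounded change of $f$ causes a bounded change of the energy,
so $f$ can be replaced by a Euclidean model. This yields
$$u_t(x)=\nu(T,a)\,t+o(t)\quad\text{for }{\rm dist}(x,a)\lesssim e^t,\quad t\to-\infty.$$
Theorem \ref{main} follows from this formula by Fubini's theorem, and Theorem
\ref{ineq} by an integration by parts. All our currents are closed: we do not treat
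the extension to pluriharmonic currents given in the last section of \cite{Vig}.

Several ingredients are borrowed. The truncation of the kernel is the one used in
\cite{DS}. The identities (\ref{ddc}) and (\ref{diff}) are standard properties of
the Aubin-Mabuchi energy (see for instance \cite{BB}). The functions $u_t$ are
global relatives of the local potentials in Demailly's proof of Siu's theorem
\cite{Dem87}. In Section \ref{self}, the integration by parts is a smoothed
Lelong-Jensen formula, and the induction on the dimension follows the scheme of
\cite{Dem92,Meo}.

\section{The Lelong-Skoda transform and its potential}
We write $dd^c=\frac{i}{\pi}\partial\bar\partial$, and $\delta=\delta(x,y)$ for
the distance on $X$. Whenever a point $a\in X$ is fixed, $z$ is a coordinate system
centered at $a$ whose range is the ball of radius $2$. We put $B_r:=\{|z|<r\}$ and
$\ell:=\log|z|$, and we denote by $M_r(u)$ the mean of a function $u$ on $B_r$.

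For a positive closed current $R$ of bidimension $(m,m)$ on $X$, set
$$\sigma_R:=R\wedge\omega^m,\qquad
\nu(R,a,r):=r^{-2m}\int_{B_r}R\wedge(\tfrac12dd^c|z|^2)^m .$$
We need the following textbook facts \cite[Chapter III, \S\S5--8]{Dem}.
\begin{itemize}
\item[(L1)] As $r$ decreases to $0$, $\nu(R,a,r)$ decreases to $\nu(R,a)$. If
$f_1,\dots,f_m$ are smooth near $\overline{B_r}$ and equal to $\ell$ near
$\partial B_r$, then
$\nu(R,a,r)=\int_{B_r}dd^cf_1\wedge\dots\wedge dd^cf_m\wedge R$.
\item[(L2)] Balls of radius $r$ have $\sigma_R$-measure $O(r^{2m})$, uniformly in
the center. Hence $\sigma_R$ gives no mass to analytic sets of dimension $<m$.
\item[(L3)] If $R=\alpha+dd^cu$, with $\alpha$ a smooth $(1,1)$-form and
$u\in L^1(X)$, then $\nu(R,a)=\lim_{r\to0}M_r(u)/\log r$.
\item[(L4)] If the $Z_n$ are distinct irreducible analytic sets of dimension $m$
and $\nu(R,\cdot)\geq c_n\geq0$ on $Z_n$, then $\sum_nc_n\|[Z_n]\|\leq\|R\|$.
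\end{itemize}

From now on $k\geq2$ and $p\leq k-1$. The constants implied by $O(\cdot)$ and
$\lesssim$ may depend on $T$ and on the chart, but not on the points $x,y$ or the
parameters $r,t,t'$. Summing over dyadic annuli, we get from (L2):
\begin{equation}\label{annuli}
\int_X\delta(x,y)^{1-2p}\,d\sigma_T(y)\lesssim1,\qquad
\int_X\frac{d\sigma_T(y)}{(r+\delta(x,y))^{2p+1}}\lesssim\frac1r .
\end{equation}

Let $\pi:\wt{X\times X}\to X\times X$ be the blow-up of the diagonal $\Delta$, with
exceptional divisor $\wt\Delta$. It is a compact K\"ahler manifold. Let
$\pi_1,\pi_2$ be the two projections of $X\times X$. The maps
$\wt\pi_i:=\pi_i\circ\pi$ are submersions, as one sees in the local coordinates
$(x-y,x)$ and $(x-y,y)$. Take any K\"ahler form $\wt\Omega$ on $\wt{X\times X}$,
scaled so that\footnote{In \cite{Vig} the normalization is worded in terms of the
fibers of $\wt\pi_2$, but (\ref{norm}) is the condition used in the proofs there.
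Since $\cL_p$ is homogeneous in $\wt\Omega$, no other scaling can preserve Lelong
numbers.}
\begin{equation}\label{norm}
\int_F\wt\Omega^{k-1}=1\quad\text{for the fibers }F\simeq\mathbb{P}^{k-1}
\text{ of }\wt\Delta\to\Delta .
\end{equation}
Let $\Omega$ be the corresponding form on $(X\times X)\setminus\Delta$.

\begin{proposition}\label{kernel}
Outside $\Delta$ we have $\Omega=\theta+dd^c\varphi$, where $\theta$ is a smooth
closed real $(1,1)$-form on $X\times X$ and $\varphi\leq0$ is smooth outside
$\Delta$, with
$$\varphi=\log\delta+O(1),\qquad|d\varphi|\lesssim\delta^{-1},\qquad
|dd^c\varphi|\lesssim\delta^{-2}.$$
\end{proposition}
\begin{pf}
By the description of the cohomology of a blow-up \cite[Theorem 7.31]{Voi}, we have
$\{\wt\Omega\}=\pi^*\{\theta\}-c\{\wt\Delta\}$ for some $\theta$ and some real $c$.
On $F$, the class $-\{\wt\Delta\}$ is the hyperplane class, so $c>0$ and
(\ref{norm}) gives $c=1$. By the $dd^c$-lemma, $\mathcal{O}(\wt\Delta)$ has a
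Hermitian metric with Chern form $\pi^*\theta-\wt\Omega$. Let $\varphi$ be the
logarithm of the norm of the canonical section, the metric being scaled so that
$\varphi\leq0$. Then $dd^c\varphi=\Omega-\theta$ outside $\Delta$. In local
coordinates, $\varphi-\log|x-y|$ is smooth on the blow-up, so it is a smooth
function of $x$, $y$ and $[x-y]\in\mathbb{P}^{k-1}$. The estimates follow by
differentiating.
\end{pf}

\begin{defi}[\cite{Vig}]
For $p<k-1$, the \emph{Lelong-Skoda transform} of $T$ is the positive closed
$(1,1)$-current
$$\cL_p(T):=(\wt\pi_1)_*\big(\wt\Omega^{p+1}\wedge\wt\pi_2^*T\big).$$
\end{defi}
The divisor $\wt\Delta$ has measure zero in each fiber of $\wt\pi_2$. So, for a
test form $\gamma$,
\begin{equation}\label{dual}
\langle\cL_p(T),\gamma\rangle
=\big\langle T,(\wt\pi_2)_*(\wt\pi_1^*\gamma\wedge\wt\Omega^{p+1})\big\rangle
=\int_{(X\times X)\setminus\Delta}\pi_1^*\gamma\wedge\Omega^{p+1}\wedge\pi_2^*T .
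\end{equation}
The last integral is the form in which $\cL_p$ is first defined in \cite{Vig}. It
converges absolutely, because $\delta^{-2p-2}$ is integrable for
$\omega^k\otimes\sigma_T$ when $2p+2<2k$.
\medskip

We now truncate. Fix a smooth convex function $\chi$ with $\chi(s)=-2$ for
$s\leq-3$ and $\chi(s)=s$ for $s\geq-1$. Note that $0\leq\chi'\leq1$. For
$f=\varphi$ or $f=\ell$, and $t\leq-1$, put
$$f_t:=t+\chi(f-t).$$
This function equals $f$ where $f\geq t-1$. It is constant where $f\leq t-3$, so it
extends smoothly across the poles of $f$. It satisfies
\begin{equation}\label{trunc}
\max(f,t-2)\leq f_t\leq\max(f,t),\qquad 0\leq f_s-f_t\leq s-t\quad(t\leq s).
\end{equation}
The functions $\ell_t$ are plurisubharmonic. With $\chi'$ and $\chi''$ evaluated at
$\varphi-t$, we have
\begin{equation}\label{Omegat}
\Omega_t:=\theta+dd^c\varphi_t
=(1-\chi')\,\theta+\chi'\,\Omega+\chi''\,d\varphi\wedge d^c\varphi .
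\end{equation}
Hence $|dd^c\varphi_t|\lesssim\delta^{-2}$, and $dd^c\varphi_t$ is bounded below by
a smooth form independent of $t$. Also
$|\varphi_t|\leq|\varphi|\lesssim\delta^{-1}$. Define a smooth function and a
smooth closed $(1,1)$-form on $X$ by
$$u_t:=(\pi_1)_*\Big(\varphi_t\sum_{j=0}^p\Omega_t^j\wedge\theta^{p-j}\wedge\pi_2^*T\Big),
\qquad\alpha:=(\pi_1)_*(\theta^{p+1}\wedge\pi_2^*T).$$
Thus $u_t(x)$ is the value of $T$ on the restriction of
$\varphi_t\sum_j\Omega_t^j\wedge\theta^{p-j}$ to $\{x\}\times X$.

\begin{lemma}\label{potential}
We have
\begin{equation}\label{ddc}
\alpha+dd^cu_t=(\pi_1)_*(\Omega_t^{p+1}\wedge\pi_2^*T).
\end{equation}
If $p<k-1$, then $u_t$ has a limit $u$ in $L^1(X)$ as $t\to-\infty$, and
$\cL_p(T)=\alpha+dd^cu$.
\end{lemma}
\begin{pf}
The identity holds because $T$ is closed and
$dd^c\varphi_t\wedge\sum_j\Omega_t^j\wedge\theta^{p-j}=\Omega_t^{p+1}-\theta^{p+1}$.
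The kernels in the definition of $u_t$ and in (\ref{ddc}) are $O(\delta^{-2p-2})$,
and near any point outside $\Delta$ we have $\varphi_t=\varphi$ for $|t|$ large.
Dominated convergence and (\ref{dual}) give the rest.
\end{pf}

\section{Properties of the transform}
Our aim in this section is Theorem 3.1 of \cite{Vig}.

\begin{theorem}[Vigny]\label{main}
Let $p<k-1$. The operator $\cL_p$ is linear and weakly continuous, and
$\|\cL_p(T)\|\leq C\|T\|$ with $C$ independent of $T$. For every $a\in X$,
$$\nu(\cL_p(T),a)=\nu(T,a).$$
\end{theorem}

The first sentence is clear from the middle term of (\ref{dual}), where $T$ is
paired with a smooth form independent of $T$. To compute the Lelong numbers, we use
the energy of a smooth real function $f$ on $X$:
$$\cE(f):=\int_Xf\,(dd^cf)^p\wedge T .$$
The next two statements hold for all $p\leq k-1$.

\begin{lemma}\label{energy}
For smooth $f$ and $g$,
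\begin{equation}\label{diff}
\cE(f)-\cE(g)=\sum_{j=0}^p\int_X(f-g)\,(dd^cf)^j\wedge(dd^cg)^{p-j}\wedge T .
\end{equation}
If $dd^cf\geq-A\omega$ and $dd^cg\geq-A\omega$ for some $A>0$, then
\begin{equation}\label{lip}
|\cE(f)-\cE(g)|\leq(p+1)(2A)^p\,\|T\|\,\sup|f-g| .
\end{equation}
Finally,
\begin{equation}\label{uE}
u_t(x)=\cE(\varphi_t(x,\cdot))+O(1).
\end{equation}
\end{lemma}
\begin{pf}
By Stokes' formula, $\int f_0\,dd^cf_1\wedge\dots\wedge dd^cf_p\wedge T$ is
symmetric in $f_0,\dots,f_p$. Replacing $f$ by $g$ in one slot at a time gives
(\ref{diff}). Write $dd^cf=(dd^cf+A\omega)-A\omega$, and likewise for $g$. Each
measure in (\ref{diff}) becomes a signed sum of $2^p$ positive measures of mass
$A^p\|T\|$, which gives (\ref{lip}). Lastly,
$\sum_j\Omega_t^j\wedge\theta^{p-j}-(dd^c\varphi_t)^p$ is a combination of the
forms $(dd^c\varphi_t)^j\wedge\theta^{p-j}$ with $j<p$. Its product with
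$\varphi_t$ is $O(\delta^{1-2p})$, so (\ref{uE}) follows from (\ref{annuli}).
\end{pf}

\begin{proposition}\label{key}
For every $a\in X$,
$$\lim_{t\to-\infty}\ \sup_{x\in B_{e^t}}\Big|\frac{u_t(x)}{t}-\nu(T,a)\Big|=0 .$$
\end{proposition}
\begin{pf}
Let $\rho$ be a cut-off function supported in the chart and equal to $1$ near
$\overline{B_1}$. For $x\in B_{e^t}$ and $y\in X$, (\ref{trunc}) and the triangle
inequality give
$$\varphi_t(x,y)=\log(e^t+\delta(x,y))+O(1)=\log(e^t+\delta(a,y))+O(1)
=(\rho\ell_t)(y)+O(1).$$
The function $\rho\ell_t$ is plurisubharmonic on $B_1$ and independent of $t$
outside $B_{1/2}$. So (\ref{lip}) applies to $\varphi_t(x,\cdot)$ and $\rho\ell_t$
with $A$ independent of $x$ and $t$. Together with (\ref{uE}), it gives
$$u_t(x)=\cE(\rho\ell_t)+O(1)=\int_{B_1}\ell_t\,d\mu_t+O(1),\qquad
\mu_t:=(dd^c\ell_t)^p\wedge T\geq0 .$$
By (L1), $\mu_t(B_r)=\nu(T,a,r)$ for $e^t\leq r\leq1$. By (\ref{trunc}), we have
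$\max(\ell,t-2)\leq\ell_t\leq0$ on $B_1$ and $\ell_t\leq t$ on $B_{e^t}$. Hence,
for such $r$,
$$\nu(T,a)\leq\frac1t\int_{B_1}\ell_t\,d\mu_t
\leq\frac{t-2}{t}\,\nu(T,a,r)+\frac{\log r}{t}\,\nu(T,a,1).$$
Let $t\to-\infty$ and then $r\to0$.
\end{pf}

\begin{pf}[End of the proof of Theorem \ref{main}]
Put $r=e^t$. By Proposition \ref{key}, $M_r(u_t)/t$ tends to $\nu(T,a)$. By Lemma
\ref{potential} and (L3), $M_r(u)/t$ tends to $\nu(\cL_p(T),a)$. So it suffices to
show that $M_r(|u_t-u|)$ is bounded.

For $t'<t$, (\ref{trunc}) gives
$$0\leq\varphi_t-\varphi_{t'}\leq\max(t-\varphi,0)\leq e^{t-\varphi}\lesssim r/\delta .$$
Insert this and the bounds $|dd^c\varphi_t|,|dd^c\varphi_{t'}|\lesssim\delta^{-2}$
in (\ref{diff}), use (\ref{uE}), and let $t'\to-\infty$. For almost every $x$ we get
$$|u_t(x)-u(x)|\lesssim1+r\int_X\delta(x,y)^{-2p-1}\,d\sigma_T(y).$$
Next,
$$M_r\big(\delta(\cdot,y)^{-2p-1}\big)\lesssim(r+\delta(a,y))^{-2p-1}.$$
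This is clear if $\delta(a,y)$ is at least twice the diameter of $B_r$. Otherwise
$B_r$ lies in a ball of center $y$ and radius $O(r)$, on which the integral of
$\delta(\cdot,y)^{-2p-1}$ is $O(r^{2k-2p-1})$. Fubini's theorem and (\ref{annuli})
now give $M_r(|u_t-u|)\lesssim1$.
\end{pf}

\section{The generalized Demailly inequality}\label{self}
Adding a large multiple of $\wt\pi_1^*\omega+\wt\pi_2^*\omega$ to $\wt\Omega$
preserves (\ref{norm}) and allows us to take $\theta\geq0$, with the same
$\varphi$. We fix such a choice, independently of $T$. Then $\Omega_t\geq0$ by
(\ref{Omegat}), so by (\ref{ddc}) the smooth closed forms
$$S_t:=\alpha+dd^cu_t$$
are positive. Moreover $u_t(x)$ is the integral of $\varphi_t(x,\cdot)$, which
takes values in $[t-2,0]$, against a positive measure whose mass is independent of
$x$ and $t$ by Stokes' formula. Therefore
\begin{equation}\label{bounded}
0\leq u_t/t\lesssim1 .
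\end{equation}
Multiplying by $S_t$ and passing to a limit lowers the dimension of a current by
one, with the following effect on its Lelong numbers.

\begin{proposition}\label{step}
Let $R$ be a positive closed current of bidimension $(m,m)$ on $X$, with $m\geq1$.
Let $b\geq0$ be such that $\nu(T,\cdot)\leq b$ almost everywhere for $\sigma_R$.
Then there is a positive closed current $R'$ of bidimension $(m-1,m-1)$ such that
$$\|R'\|\leq C\|T\|\,\|R\|\quad\text{and}\quad
\nu(R',a)\geq(\nu(T,a)-b)\,\nu(R,a)\ \text{ for all }a\in X,$$
where $C$ depends only on $(X,\omega)$.
\end{proposition}
\begin{pf}
By its definition, $\alpha\leq C\|T\|\omega$. So the positive closed currents
$R_t:=S_t\wedge R$ have mass
$\int\alpha\wedge R\wedge\omega^{m-1}\leq C\|T\|\,\|R\|$. Let $R'$ be the weak limit
of $R_t$ along some sequence $t\to-\infty$.

Fix $a\in X$. Near $\overline{B_1}$ write $\alpha=dd^ch$ with $h\leq0$ smooth, and
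put $v_t:=u_t+h$. Then $dd^cv_t=S_t$, and both (\ref{bounded}) and Proposition
\ref{key} hold for $v_t$ on $B_1$. Fix $r=e^s$ with $s\leq-1$, and let $t\leq s-3$.
Consider the positive measures on $B_r$
$$\lambda:=dd^c\ell_s\wedge(dd^c\ell_t)^{m-1}\wedge R,\qquad
\lambda_t:=(dd^c\ell_t)^m\wedge R .$$
Since $\ell_t=\ell$ near the support of $dd^c\ell_s$, the measure $\lambda$ does
not depend on $t$. It is absolutely continuous with respect to $\sigma_R$. By (L1),
$\lambda(B_r)=\nu(R,a,r)$ and $\lambda_t(B_{e^t})\geq\nu(R,a)$.

The function $\ell_s-\ell_t$ has compact support in $B_r$, and takes values in
$[0,|t|]$ by (\ref{trunc}). So (L1) and an integration by parts give
$$\nu(R_t,a,r)\geq\frac1{|t|}\int_{B_r}(\ell_s-\ell_t)\,dd^cv_t\wedge(dd^c\ell_t)^{m-1}\wedge R
=\int\frac{v_t}{t}\,d\lambda_t-\int\frac{v_t}{t}\,d\lambda .$$
As $v_t/t\geq0$, the first integral on the right is at least its part over
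$B_{e^t}$, hence at least $\nu(T,a)\nu(R,a)-o(1)$ by Proposition \ref{key}. The same
proposition, applied at each point, shows that $v_t/t\to\nu(T,\cdot)$ pointwise. By
dominated convergence, the second integral tends to
$\int\nu(T,\cdot)\,d\lambda\leq b\,\nu(R,a,r)$.

For all but countably many $r$, the current $R'$ has no mass on $\partial B_r$. For
these $r$ we may pass to the limit along our sequence, and we obtain
$$\nu(R',a,r)\geq\nu(T,a)\,\nu(R,a)-b\,\nu(R,a,r).$$
It remains to let $r\to0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{ineq}]
The case $q=p$ is (L4). If $p=k$, then $T$ is a constant function and the sum is
empty for $q<p$. So we may assume that $q<p\leq k-1$, and in particular $k\geq2$.

Starting from $R_p:=T$, we construct positive closed currents $R_j$ of bidimension
$(j,j)$ for $j=p-1,\dots,q$. The set $\{\nu(T,\cdot)>b_j\}=\bigcup_{i\geq1}E_{b_j+1/i}$
is a countable union of analytic sets of dimension at most $j$. By (L2), it has
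measure zero for $\sigma_{R_{j+1}}$. So we can apply Proposition \ref{step} with
$R=R_{j+1}$ and $b=b_j$, and set $R_j:=R'$.

We get $\|R_q\|\leq C^{p-q}\|T\|^{p+1-q}$. On $Z_{q,n}$ we have
$\nu(T,\cdot)\geq\nu_{q,n}>b_q\geq b_j$ for all $j\geq q$. Since $b_p=0$, it
follows that
$$\nu(R_q,\cdot)\geq(\nu_{q,n}-b_p)(\nu_{q,n}-b_{p-1})\cdots(\nu_{q,n}-b_q)
\quad\text{on }Z_{q,n}.$$
The inequality is now (L4) for the current $R_q$.
\end{pf}

\end{document}
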